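\documentclass[prd,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title{The Density of Spontaneous Vortices in Driven Fermi Gases at Zero Temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the density of vortices formed at {\it zero} temperature when a Fermi gas is swept through a Feshbach resonance with $1/k_Fa_S=t/\tau_Q$. The Gaussian fluctuation equations are solved at all pair momenta. For slow sweeps from the BCS side, the pair field freezes into a random pattern with vortex line density $4/\pi v_F^2\tau_Q^2$, independent of the resonance width. For the opposite sweep, an inequality excludes the previously proposed density $\propto\tau_Q^{-1}$ in a weakly seeded Gross-Pitaevskii condensate.
\end{abstract}

\maketitle

\section{Beyond Causal Estimates}

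A system driven into an ordered phase in a finite time cannot order everywhere at once. Kibble and Zurek (KZ) turned this observation into an estimate of the density of defects left behind \cite{kibble,zurek}. Spontaneous vortices have since been seen in Bose gases \cite{weiler} and Fermi superfluids \cite{ko,liu,lee}. In these experiments the gas crosses a {\it thermal} transition, even when it is the interaction that is ramped \cite{lee}.

Lin, Lee and Rivers \cite{LLR} asked whether a magnetic ramp alone can produce vortices at $T=0$. For a narrow resonance swept from the BEC toward the BCS regime, they argued from causality that the vortex separation should be
\be
\bar\xi\approx\xi_0(\tau_Q/\tau_0)^{1/2}.
\label{old}
\ee
Here $\xi_0=k_F^{-1}$, $\tau_0=\epsilon_F^{-1}$ (we set $\hbar=k_B=1$), and $\tau_Q$ is the time in which $1/k_Fa_S$ changes by unity. The estimate needs a seed of thermal fluctuations and leaves the prefactor open. A sequel \cite{hsiang} treats phonons rather than vortices.

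In this article we replace the estimate by a calculation. Vortices do form at $T=0$, from quantum fluctuations alone, when the sweep starts on the BCS side. For slow sweeps the pair field acquires the correlation function
\be
\frac{\langle\phi^*({\bf x})\phi(0)\rangle}{\langle|\phi|^2\rangle}
=\frac{1}{(1+{\bf x}^2/\ell^2)^2},\qquad \ell=v_F\tau_Q,
\label{G}
\ee
and its vortices come to rest with a line length per unit volume
\be
{\cal L}=\frac{4}{\pi v_F^2\tau_Q^2},\qquad
\bar\xi\equiv{\cal L}^{-1/2}=\sqrt\pi\,\xi_0\,\frac{\tau_Q}{\tau_0}.
\label{main}
\ee
There is no adjustable constant and no dependence on the resonance width. For the sweep of Ref.~\cite{LLR}, we show from the equation used there that the proposed seed is too weak to give (\ref{old}).

Theories of Feshbach sweeps have mostly kept a single molecular mode \cite{altland,gurarie}, which cannot describe vortices, or have expanded about fast sweeps \cite{dobrescu}. Chien and Damski \cite{chien} applied KZ reasoning to the gap and pair size of a uniform superfluid whose coupling is ramped down. The growth of pairing after a {\it sudden} quench has been studied in \cite{abrahams,BL1,warner,pekker,stahl}, and vortex formation in thermal quenches has been simulated across the crossover \cite{glatz}. The length $v_F\tau_Q$ can be guessed by applying the KZ argument to the exponentially small BCS gap, as for other essential singularities \cite{dz}. To our knowledge, (\ref{G}), (\ref{main}) and their independence of the width are new.

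We borrow two methods. One is the solution of a linear sweep in frequency space, due to Demkov and Osherov \cite{DO} and applied to Feshbach molecules by Barankov and Levitov \cite{BL2}. The other is to count vortices as zeros of a Gaussian field \cite{halperin,BD,karra,mukho}.

Equations (\ref{G}) and (\ref{main}) are derived, with error bounds, within the theory of Gaussian fluctuations about the Fermi surface. The validity of that theory is assessed by power counting in Sec.~IV. Like (\ref{old}), our result refers to the time of production, before the order parameter saturates.

\section{A Fermi sea coupled to a resonance}

We use the two-channel model \cite{GR,LLR},
\begin{align}
H={}&\sum_{{\bf k}\sigma}\varepsilon_k c^\dagger_{{\bf k}\sigma}c_{{\bf k}\sigma}
+\sum_{\bf q}\Big(\frac{q^2}{4m}+\nu_b-2\epsilon_F\Big)b^\dagger_{\bf q}b_{\bf q}\nonumber\\
&+\frac{g}{\sqrt V}\sum_{\bf k,q}\big(b^\dagger_{\bf q}P_{\bf kq}+{\rm h.c.}\big),
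\end{align}
where $\varepsilon_k=k^2/2m-\epsilon_F$ and $P_{\bf kq}=c_{{\bf q}/2-{\bf k}\downarrow}c_{{\bf q}/2+{\bf k}\uparrow}$. The renormalized detuning is $\nu=\nu_b-g^2\int_{\bf k}m/k^2$, with $\int_{\bf k}=\int d^3k/(2\pi)^3$. As in \cite{LLR}, we define $a_S$ by $2\epsilon_F-\nu=g^2m/4\pi a_S$. The ramp is
\be
\frac{1}{k_Fa_S}=\frac{t}{\tau_Q},\qquad
2\epsilon_F-\nu=\frac{\Gamma t}{2\tau_Q},
\ee
where $\Gamma=g^2mk_F/2\pi$ is the resonance width at the Fermi level. At $t\to-\infty$ the state is a filled Fermi sea with no molecules.

In the Gaussian approximation the fermion bilinears in $[P,P^\dagger]$ are replaced by their initial averages. Then
\be
i\dot P_{\bf kq}=(\varepsilon_++\varepsilon_-)P_{\bf kq}
+\frac{g}{\sqrt V}(1-f_+-f_-)b_{\bf q},
\ee
where $\pm$ refers to the momenta ${\bf q}/2\pm{\bf k}$ and $f=\Theta(-\varepsilon)$. Eliminating $P$ gives
\be
\Big[i\partial_t-\frac{q^2}{4m}+\frac{\Gamma t}{2\tau_Q}-\Sigma_q(i\partial_t)\Big]b_{\bf q}=\eta_{\bf q}(t),
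\label{lang}
\ee
with the retarded self-energy
\be
\Sigma_q(\omega)=g^2\int_{\bf k}\Big[\frac{1-f_+-f_-}{\omega-\varepsilon_+-\varepsilon_-+i0}+\frac{m}{k^2}\Big].
\ee
The noise $\eta$ is the freely evolving part of $gV^{-1/2}\sum_{\bf k}P_{\bf kq}$. It is Gaussian at this order, with $\langle\eta\eta\rangle=0$, and $\langle\eta^\dagger\eta\rangle$ has the spectrum
\be
S_q(\omega)=2\pi g^2\int_{\bf k}f_+f_-\,\delta(\omega-\varepsilon_+-\varepsilon_-).
\ee

\subsection{Near the Fermi surface}

For $\tau_Q\gg\tau_0$ we need only $\omega\ll\epsilon_F$ and $q\ll k_F$, and can drop $q^2/4m$. With $k_\omega^2=k_F^2+m\omega$, direct integration gives
\begin{align}
\Sigma_0(\omega)&=\frac{g^2m}{2\pi^2}\Big[2k_F-k_\omega\ln\frac{k_\omega+k_F}{k_\omega-k_F}-\frac{i\pi}{2}k_\omega\Big]\nonumber\\
&\simeq\frac{\Gamma}{\pi}\ln\frac{-i\omega}{\Omega_0},\qquad \Omega_0=\frac{8\epsilon_F}{e^2}.
\end{align}
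At finite $q$ we split $1-f_+-f_-$ into the two equal contributions $\frac12-f_\pm$ and use $\varepsilon_+-\varepsilon_-\simeq v_Fqu$, where $u$ is the cosine of the angle between ${\bf k}$ and ${\bf q}$. This gives $\Sigma_q(\omega)=\langle\Sigma_0(\omega+v_Fqu)\rangle_u$, with $u$ uniform on $[-1,1]$. Similarly, $S_q$ vanishes for $\omega>0$ and equals $\Gamma\min(1,|\omega|/v_Fq)$ for $\omega<0$.

We introduce the dimensionless variables
\begin{gather}
\tau=\frac{t}{\tau_Q}+\frac2\pi\ln(\Omega_0\tau_Q),\qquad z=\omega\tau_Q,\nonumber\\
\kappa=q\ell,\qquad \lambda=\frac{2}{\Gamma\tau_Q}.
\end{gather}
Equation (\ref{lang}) becomes
\begin{gather}
[\tau-h_\kappa(i\partial_\tau)]\,b_{\bf q}=2\eta_{\bf q}/\Gamma,\label{scaled}\\
h_\kappa(z)=\frac2\pi\big\langle\ln[-i(z+\kappa u)]\big\rangle_u-\lambda z.\nonumber
\end{gather}
The width of the resonance enters the left-hand side only through $\lambda$. The function $h_\kappa$ is analytic for ${\rm Im}\,z>0$. For real $w>0$,
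\begin{gather}
{\rm Im}\,h_\kappa(\mp w)=\pm\sigma(w),\quad \sigma(w)=\min(1,w/\kappa),\label{im}\\
\frac{d}{dw}{\rm Re}\,h_\kappa(-w)=\lambda+\frac{1}{\pi\kappa}\ln\frac{w+\kappa}{|w-\kappa|}\ge\lambda.\label{re}
\end{gather}
The noise spectrum at $z=-w$ is $\Gamma\sigma(w)$.

\section{Solving the ramp}

Let $W_\kappa(z)=\int_0^zh_\kappa(z')dz'$. The response of (\ref{scaled}) to a source $e^{iw\tau}$ is
\be
\chi_\kappa(\tau,w)=i\int_{-w}^{i\infty}dz\,e^{-iz\tau+iW_\kappa(z)-iW_\kappa(-w)}.
\label{chi}
\ee
The contour lies in the upper half plane, and the integrand decays as $\exp(-\frac2\pi|z|\ln|z|)$ at its upper end. Acting with $\tau-h_\kappa(i\partial_\tau)$ turns the integrand into $i\partial_z$ of itself, so only the source term from $z=-w$ survives. As $\tau\to-\infty$, $\chi_\kappa\simeq e^{iw\tau}/\tau$, the adiabatic response of the Fermi sea. The source-free part of $b_{\bf q}$ annihilates the initial state and drops out of normal-ordered averages.

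By Wick's theorem these averages are the moments of a classical complex Gaussian field,
\be
\phi_{\bf q}(\tau)=\sqrt{\frac\lambda\pi}\int_0^\infty\!\sqrt{\sigma(w)}\,\chi_\kappa(\tau,w)\,dB_{\bf q}(w),
\label{field}
\ee
where the $dB_{\bf q}$ are independent complex white noises of unit strength. In particular, at all times,
\be
n_q\equiv\langle b^\dagger_{\bf q}b_{\bf q}\rangle=\frac\lambda\pi\int_0^\infty\sigma(w)\,|\chi_\kappa(\tau,w)|^2dw.
\label{nq}
\ee

We now route the contour in (\ref{chi}) along the real axis to $z=0$ and then upward. This gives $\chi_\kappa=e^{-iW_\kappa(-w)}A_\kappa(\tau)+Y(w)$, where $Y$ comes from the real segment and
\be
A_\kappa(\tau)=-\int_0^\infty dp\,e^{p\tau+iW_\kappa(ip)}.
\label{A}
\ee
Correspondingly,
\be
\phi_{\bf q}=\sqrt{\frac{\lambda}{2\pi}}\,A_\kappa(\tau)\,\zeta_{\bf q}+\delta\phi_{\bf q},
\label{split}
\ee
with $\zeta_{\bf q}=\int\sqrt{2\sigma}\,e^{-iW_\kappa(-w)}dB_{\bf q}$. The variables $\zeta_{\bf q}$ do not depend on time. By (\ref{im}) they have unit variance for every $q$:
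\be
\langle|\zeta_{\bf q}|^2\rangle=\int_0^\infty2\sigma(w)\,e^{-2\int_0^w\sigma}dw=1.
\ee
We show first that $\delta\phi$ stays bounded, and then evaluate $A_\kappa$. Throughout, $C$ and $c$ denote positive constants.

\subsection{The bounded part}

From (\ref{chi}) and (\ref{im}),
\be
|Y(w)|=\Big|\int_0^w dw'\,e^{i\varphi(w')}\,e^{-\int_{w'}^w\sigma}\Big|,
\ee
where $\varphi'(w')=\tau-{\rm Re}\,h_\kappa(-w')$. Since $\sigma=1$ beyond $\kappa$, we have $|Y|\le1+\kappa$.

For a better bound we use van der Corput's lemma \cite{stein}. If $a$ is monotone, $0\le a\le a_0$ and $\varphi''\le-\lambda$, then $|\int ae^{i\varphi}|$ is bounded both by $Ca_0/\min|\varphi'|$ and by $Ca_0/\sqrt\lambda$. The condition on $\varphi''$ is (\ref{re}).

Let $w_0$ be the zero of $\varphi'$, or $w_0=0$ if there is none, so that $|\varphi'(w')|\ge\lambda|w'-w_0|$. For $w<w_0$ the first bound gives $|Y|\le C/\lambda|w-w_0|$. For $w>w_0$ we cut the integral at $w_1=(w+w_0)/2$. The upper piece obeys the same bound. The lower piece is at most
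\[
C\lambda^{-1/2}e^{-\int_{w_1}^w\sigma}\le C\lambda^{-1/2}e^{-\frac12\int_{w_0}^w\sigma},
\]
because $\sigma$ is nondecreasing. Hence
\begin{align}
\langle|\delta\phi_{\bf q}|^2\rangle\le{}&C\lambda\int dw\,\min\Big\{(1+\kappa)^2,\frac{1}{\lambda^2(w-w_0)^2}\Big\}\nonumber\\
&+C\int_{w_0}^\infty\sigma\,e^{-\int_{w_0}^w\sigma}dw\;\le\;C(1+\kappa),
\label{rem}
\end{align}
uniformly in $\tau$ and $\lambda$.

\subsection{The growing part}

We write the exponent in (\ref{A}) as $\Phi(p)+D_\kappa(p)$, where
\begin{align}
\Phi(p)&=p\tau-\frac2\pi p(\ln p-1)+\frac i2\lambda p^2,\\
D_\kappa(p)&=-\frac1\pi\int_0^p dp'\Big\langle\ln\Big(1+\frac{\kappa^2u^2}{p'^2}\Big)\Big\rangle_u .
\end{align}
All the momentum dependence is in $D_\kappa=i[W_\kappa(ip)-W_0(ip)]$, which contains neither $\tau$ nor $\lambda$. Using $\int_0^\infty\ln(1+a^2/p^2)dp=\pi|a|$ and $\langle|u|\rangle_u=\frac12$, we find for $|p|\ge2\kappa$ the convergent expansion
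\be
D_\kappa(p)=-\frac\kappa2+\frac{\kappa^2}{3\pi p}+O\Big(\frac{\kappa^4}{|p|^3}\Big).
\label{D}
\ee

We also need a bound for all $\kappa$. The function ${\rm Re}\,D_\kappa$ is bounded and harmonic for ${\rm Re}\,p>0$. By (\ref{im}), its boundary values at $p=\pm iw$ are
\[
-\int_0^w(1-\sigma)\le-\tfrac12\min(w,\kappa).
\]
The Poisson kernel at $p$ gives weight $\frac12$ to the boundary points with $w\ge|p|$, so
\be
{\rm Re}\,D_\kappa(p)\le-\tfrac14\min(|p|,\kappa).
\label{Dbound}
\ee

The saddle point $p_*=re^{i\alpha}$ of $\Phi$ is fixed by
\be
\frac{2\alpha}{\pi}=\lambda r\cos\alpha,\qquad
\tau=\frac2\pi\ln r+\lambda r\sin\alpha .
\label{saddle}
\ee
The first equation has a unique root $\alpha\in(0,\pi/2)$, which increases with $r$. The second then makes $r$ an increasing function of time. The Cooper instability has the instantaneous growth rate $r\cos\alpha/\tau_Q$, which reduces to the BCS gap $\Omega_0e^{\pi/2k_Fa_S}$ as $\lambda\to0$. The accumulated gain is
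\be
s\equiv2\,{\rm Re}\,\Phi(p_*)=\frac{4r}{\pi}(\cos\alpha+\alpha\sin\alpha),
\ee
so that $4r/\pi\le s\le2r$. We now take $s$ large and $\lambda\le\lambda_1$, where $\lambda_1$ is arbitrary and constants may depend on it.

The integrand of (\ref{A}) decays throughout the sector $0\le\arg p\le\alpha$, so we may integrate along $p=p_*y$, $y>0$. With $E(y)=y\ln y-y+1$,
\be
\Phi(p_*y)-\Phi(p_*)=-\frac2\pi p_*E(y)+\frac i2\lambda p_*^2(y-1)^2 .
\label{ray}
\ee
Since $0\le E(y)\le(y-1)^2$, Eq.~(\ref{saddle}) shows that the real part of (\ref{ray}) is at most $-sE(y)/2$. The region $|y-1|\ge\frac14$ is therefore suppressed by $e^{-cs}$.

On $[\frac12,\frac32]$ we write (\ref{ray}) as $-\Lambda F(y)$, with $\Lambda=r(1+\lambda r)$. The derivatives of $F$ are uniformly bounded there, and
\[
F'(y)=\frac{p_*(y-1)}{\Lambda}\Big[\frac2\pi\frac{\ln y}{y-1}-i\lambda p_*\Big].
\]
The first term in the bracket is positive and the second has a nonnegative real part. Thus $|F'|\ge c|y-1|$.

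These conditions, with ${\rm Re}\,F\ge0$ and $F(1)=F'(1)=0$, are those of the complex stationary phase theorem (\cite{hormander}, Theorem 7.7.5). It states that, for smooth $a$ supported in the interval,
\[
\int a\,e^{-\Lambda F}dy=a(1)\sqrt{\frac{2\pi}{\Lambda F''(1)}}+O\big(\|a\|_{C^4}\Lambda^{-3/2}\big).
\]
We apply it first with a cutoff equal to one for $|y-1|\le\frac14$. For ${\cal A}\equiv\sqrt{\lambda/2\pi}\,A_0$ it gives
\be
|{\cal A}|^2=\frac{\lambda r\,e^{s}}{|2/\pi-i\lambda p_*|}\,[1+O(1/r)].
\label{A0}
\ee
Next we multiply the cutoff by $e^{D_\kappa+\kappa/2}-1$. For $\kappa\le r^{1/4}$ the product has $C^4$ norm $O(\kappa^2/r)$ by (\ref{D}), and we obtain
\be
\frac{A_\kappa}{A_0}=e^{-\kappa/2}\Big[1+\frac{\kappa^2}{3\pi p_*}+O\Big(\frac{1+\kappa^4}{r^2}\Big)\Big].
\label{ratio}
\ee
Finally, (\ref{A0}) implies $|A_0|\ge ce^{s/2}$. Taking the modulus of the integrand and using (\ref{Dbound}) and (\ref{ray}) then gives, for every $\kappa$,
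\be
|A_\kappa/A_0|\le Cr\,e^{-c\min(\kappa,r)}.
\label{tail}
\ee

The factor $e^{-\kappa/2}$ has a simple origin. A molecule can form only from two occupied states, and finite momentum delays the onset of its gain. For $\lambda\gg1$ the golden rule gives $\dot n_q=\Gamma\sigma(w)(1+n_q)$ at $w=\tau/\lambda$. Integrating up to $w=r>\kappa$ yields $n_q=e^{2r-\kappa}-1$, in agreement with (\ref{A0}) and (\ref{ratio}) at $\alpha=\pi/2$. The solution above shows that the same exponential survives at small $\lambda$, where the golden rule fails.

\section{When is the Gaussian approximation valid?}

The estimates in this section are power counting rather than strict bounds. Integrate out the fermions near the Fermi surface and measure lengths in $\ell$, times in $\tau_Q$, and the gap field $\Delta=g\phi$ in $1/\tau_Q$. The action then depends only on $\lambda$, apart from an overall factor
\be
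\frac{mk_F}{2\pi^2}\frac{\ell^3}{\tau_Q}=\frac{(k_F\ell)^2}{2\pi^2},\qquad
k_F\ell=\frac{2\tau_Q}{\tau_0}.
\ee
Non-Gaussian cumulants of the noise are suppressed by the inverse of this factor.

Nonlinear terms are governed by $\tau_Q^2\langle|\Delta|^2\rangle$. Using $g^2=4\pi/m^2\lambda\ell$ with (\ref{A0}) and (\ref{ratio}), the amplified modes give
\be
\tau_Q^2\langle|\Delta|^2\rangle\simeq\frac{4|{\cal A}|^2}{\pi\lambda(k_F\ell)^2}\lesssim\frac{2r\,e^s}{(k_F\ell)^2}.
\ee
The linear stage therefore lasts until $s\approx2\ln(k_F\ell)$.

On the other hand, the growing part dominates (\ref{rem}) once $\lambda e^s\gg1$. For a given gas and resonance $\lambda\propto1/k_F\ell$. Both requirements are met for slow ramps if
\be
s=\beta\ln(k_F\ell),\qquad 1<\beta<2.
\label{window}
\ee
Across this window the intensity grows by a factor of almost $k_F\ell$.

Fluctuations with $q\sim k_F$ renormalize $v_F$ and the pair coupling. For a narrow resonance these effects are of order $\Gamma/\epsilon_F$, up to logarithms \cite{GR}. For a broad resonance, (\ref{saddle}) places the window at weak coupling, $k_F|a_S|\sim1/\ln(k_F\ell)$. The leading correction there adds a constant to $1/k_Fa_S$ \cite{GMB}, which merely shifts the origin of time.

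\section{Spontaneous vorticity}

\subsection{From BCS to BEC}

To exclude vacuum fluctuations at short distances we keep only the modes $\kappa\le K$. We take
\be
s\to\infty,\qquad e^{-(1-\delta)s}\le\lambda\le\lambda_1,\qquad s\le K\le s^{J},
\label{limit}
\ee
with any fixed $\delta>0$ and $J\ge1$. This limit includes (\ref{window}), and nothing below depends on the choice of $K$.

By (\ref{A0}), $|{\cal A}|^2\ge ce^{\delta s}$. The contribution of (\ref{rem}) to any moment of the spectrum is then relatively exponentially small. By (\ref{tail}), the modes $r^{1/4}\le\kappa\le K$ contribute less than any power of $1/s$. The remaining modes are given by (\ref{ratio}). Equation (\ref{split}) therefore implies
\be
\phi_{\bf q}(\tau)/{\cal A}(\tau)\longrightarrow e^{-q\ell/2}\,\zeta_{\bf q}.
\label{freeze}
\ee
The convergence holds in mean square for the field in position space and for each of its derivatives in units of $\ell$.

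The right-hand side of (\ref{freeze}) is independent of time. The zeros of $\phi$ are thus not transient fluctuations. They settle into fixed lines while the condensate grows around them. The limiting spectrum is $e^{-q\ell}$, whose Fourier transform $\ell/\pi^2(\ell^2+{\bf x}^2)^2$ gives (\ref{G}).

For a smooth, homogeneous, isotropic complex Gaussian field with $\langle\phi\phi\rangle=0$, the mean length of zero lines per unit volume is $\overline{q^2}/3\pi$, where the bar denotes the average over the power spectrum. The mean number crossing unit area is half of this \cite{halperin,BD}. The estimates above give
\be
\int_0^K\!\kappa^jn_q\,d\kappa=|{\cal A}|^2\Big[j!+\frac{2\cos\alpha}{3\pi r}(j+2)!+O(s^{-2})\Big].
\ee
The ratio of the cases $j=4$ and $j=2$ is $\overline{q^2}\ell^2$. Hence
\be
{\cal L}=\frac{4}{\pi v_F^2\tau_Q^2}\Big[1+\frac{12\cos\alpha}{\pi r}+O(s^{-2})\Big].
\label{final}
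\ee
This establishes (\ref{main}), together with its first correction. The width of the resonance affects when the vortices appear and how fast the limit is approached, but not the limit itself. Operator ordering is immaterial, since it changes $n_q$ by at most one.

\subsection{From BEC to BCS}

For the opposite sweep we adopt the Gross-Pitaevskii (GP) Lagrangian of Ref.~\cite{LLR}. With $M=2m$ and $\psi$ normalized to unit mean density, it gives
\be
i\dot\psi=-\frac{\nabla^2\psi}{2M}+Mv_s^2(t)\,(|\psi|^2-1)\psi .
\label{GP}
\ee
Let the sound speed $v_s$ increase in any manner, so that the healing length $\xi=1/Mv_s$ decreases. For a smooth solution in a periodic box, define
\be
{\cal E}=\xi^2\,[\,|\nabla\psi|^2\,]_{\rm av}+[\,(|\psi|^2-1)^2\,]_{\rm av},
\ee
where $[\;]_{\rm av}$ is the spatial average. This is the GP energy per particle divided by $Mv_s^2/2$, so it changes only through the explicit time dependence of $\xi$:
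\be
\dot{\cal E}=2\xi\dot\xi\,[\,|\nabla\psi|^2\,]_{\rm av}\le0.
\ee
Thus ${\cal E}$ never exceeds its initial value ${\cal E}_i$.

In a plane section, call each connected component of $\{|\psi|<\frac12\}$ a core. If a core has winding number $d$, the Jacobian of $\psi$ integrates over it to $\pi d/4$, the area of the disc $|\psi|<\frac12$ covered $d$ times. The Jacobian is at most $\frac12|\nabla\psi|^2$ in modulus. Let $n_v$ be the sum of $|d|$ over cores per unit area, averaged over parallel sections. Then, for the full nonlinear equation,
\be
n_v(t)\,\xi^2(t)\le\frac2\pi\,{\cal E}_i .
\label{nogo}
\ee

Equation (\ref{old}) asserts that $n_v\xi^2\sim1$ at the moment when $\xi=\bar\xi$, and so requires ${\cal E}_i\gtrsim1$. The seed proposed in \cite{LLR} is thermal, with $T\sim Mv_s^2$ at an initial healing length $\xi_i>\bar\xi$. Its energy density is of order $T/\xi_i^3$, which gives
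\be
{\cal E}_i\sim(k_F\xi_i)^{-3}\lesssim(\tau_0/\tau_Q)^{3/2}.
\ee
For slow ramps the vortex density falls short of the proposed one by at least this factor.

Zero-point fluctuations do not help at Gaussian order. Linearizing (\ref{GP}) gives $\delta\ddot\rho_k+\omega_k^2\,\delta\rho_k=0$, with $\omega_k^2=v_s^2k^2+k^4/4M^2$ increasing. As in Sonin's classical argument \cite{szego},
\be
\frac{d}{dt}\Big(|\delta\rho_k|^2+\frac{|\delta\dot\rho_k|^2}{\omega_k^2}\Big)
=-\frac{2\dot\omega_k}{\omega_k^3}|\delta\dot\rho_k|^2\le0 .
\ee
The evolution of the vector $(\delta\rho_k,\delta\dot\rho_k/\omega_k)$ is therefore a contraction. In equilibrium its symmetrized covariance is a multiple of the identity. Consequently the static structure factor never exceeds its initial value, at any $k$ and any temperature.

At $T=0$ that value is $k^2/2M\omega_k\le1$. For a molecular density $k_F^3/6\pi^2$, the relative variance of the density in the modes $k<1/\bar\xi$ stays below $(k_F\bar\xi)^{-3}=(\tau_0/\tau_Q)^{3/2}$. Cores of width $\bar\xi$ at separation $\bar\xi$ would require a variance of order one.

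These conclusions hold as long as (\ref{GP}) does, which is the regime in which (\ref{old}) was proposed. They do not cover pair breaking later in the sweep.

\section{Outlook}

A magnetic ramp can create vortices at zero temperature without a thermal seed. It does so by building a condensate out of the Fermi sea, and the resulting vortex separation is linear in $\tau_Q$. The same calculation predicts a pair momentum distribution $\propto e^{-v_F\tau_Qq}$, which could be tested without imaging vortex cores. It also shows that single-mode descriptions of condensate formation \cite{altland,gurarie} require a cloud no larger than about $v_F\tau_Q$.

For the rate $\tau_Q/\tau_0=16$ considered in \cite{LLR}, Eq.~(\ref{main}) gives $\bar\xi\approx28\xi_0$, or about six vortices through a section of area $(100\xi_0)^2$. This is only a guide. The approach to the limit (\ref{final}) is logarithmic in $\tau_Q$, and at that rate $s\lesssim7$, so a quantitative comparison should use the finite-time spectrum (\ref{nq}).

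We have assumed a uniform gas with $T\tau_Q\ll1$, which is a demanding condition for present experiments. We have also not followed the vortices through saturation, when nonlinear dynamics can create or annihilate further loops. Equation (\ref{freeze}) supplies the initial condition for that problem.

\end{document}
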